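# Sharp thresholds for color superconductivity in $\mathcal N=4$ super Yang-Mills at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The color superconducting states of strongly coupled $\mathcal N=4$ super Yang-Mills theory on a unit three-sphere are dual to D3-branes orbiting an $R$-charged black hole. Their onset has been located using round branes. We allow probes of any shape, velocity and worldvolume flux. For static black holes with three arbitrary charges, a non-supersymmetric calibration shows that nucleation is favorable if and only if some $|\mu_i|>1$. For rotating black holes with equal charges and equal spins, it is never favorable when $|\Omega|\le1$ and $-\frac12\le\mu\le1$. The constant $-\frac12$ is sharp because of a new instability, mediated by branes that wind both the spatial and the internal sphere. It affects black holes whose chemical potentials and angular velocity all lie strictly between zero and one, including arbitrarily large and nearly supersymmetric ones.

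## 1 Introduction

At large $N$ and strong coupling, $SU(N)$ $\mathcal N=4$ super Yang-Mills theory (SYM) at finite $R$-charge is described by black holes in $AdS_5\times S^5$ [1,2]. We set the radii of $AdS_5$ and of the boundary sphere to one. Yamada found that these black holes can emit their own D3-branes when a chemical potential exceeds one [3]. Henriksson, Hoyos and Jokela observed that an emitted brane of fixed charge settles at a finite radius [4]. It Higgses the gauge group and so defines a color superconducting state. Their explicit results concern round branes, with three equal chemical potentials or a single nonzero one.

Choi et al. developed this into a proposed phase diagram [5]. They analyzed round branes around rotating black holes with equal charges and equal spins, and argued that black holes with some $\mu_i>1$ become dressed by a few large branes. Black holes with angular velocity $\Omega>1$ are replaced by grey galaxies [6]. The picture has since been applied to supersymmetric states [7] and to the conifold [8]. Apart from the Gregory–Laflamme instability of small horizons, it leaves undressed the black holes whose potentials are all below one.

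Round branes cannot establish this last point. A D3-brane may also extend along $S^5$, where it couples to the magnetic part of the five-form. In this paper we treat all classical D3-branes. Let $F$ be the free energy of a probe, and let $n_c$ be the number of times it wraps the spatial $S^3$, which is the number of colors it removes from the black hole. We call a black hole *stable against nucleation* if every probe outside it has $F\ge0$. Our results are the following.

**(I)** Consider a static black hole with three arbitrary charges. Let $N\mathcal V$ be the free energy of a round co-rotating brane, given in (4.5). If a probe $\Sigma$ lies in the region $\mathcal V\ge0$, then
$$F\ \ge\ N\,|n_c|\,\min_\Sigma\mathcal V. \tag{1.1}$$
The black hole is stable against nucleation if and only if $\max_i|\mu_i|\le1$.

**(II)** Every regular black hole of the equal-charge, equal-spin family with $|\Omega|\le1$ and $-\frac12\le\mu\le1$ is stable against nucleation. Signs are chosen so that the supersymmetric black holes have $\mu=\Omega=1$.

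**(III)** Consider equal spins and two equal charges, with $\mu_1=\mu_2=\mu$ and
$$|\mu|<1,\qquad|\mu_3|<1,\qquad 2\mu^2>1+\mu_3. \tag{1.2}$$
Every such black hole with $\Omega=1$ admits a probe with $F<0$ and $n_c>0$, and so does every sufficiently nearby member of the family. For each pair obeying (1.2), this gives unstable black holes with $\Omega<1$.

Setting $\mu_3=\mu$ in (1.2) gives $\mu<-\frac12$, so the constant in (II) cannot be improved. Result (III) also shows that keeping all potentials below one does not ensure stability, even when they are all positive.

Our bounds use calibrations [9,10]. These were applied to non-supersymmetric vacua in [11], and a related isoperimetric inequality for probes in Euclidean Einstein spaces appears in [12]. The use of a timelike horizon generator to exclude superradiance goes back to [13]. Supersymmetric branes extended along both spheres were constructed in [14].

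Sec. 2 describes the black holes and Sec. 3 the free energy of a general probe. We prove (I) and (II) in Sec. 4 and (III) in Sec. 5. Sec. 6 contains our outlook. App. A locates the black holes needed for (III).

## 2 $R$-charged black holes

We write the unit spheres as Hopf fibrations,
$$d\Omega_3^2=\theta^2+ds^2_{\mathbb{CP}^1},\quad d\theta=2\omega,\qquad d\Omega_5^2=\eta^2+ds^2_{\mathbb{CP}^2},\quad d\eta=2\omega'.$$
The unit vectors along the fibers are $\partial_\theta$ and $\partial_\eta$. On $S^5$ we also use angles $\phi_i$ and squared direction cosines $u_i$, with $\sum u_i=1$. The indices $(i,j,k)$ are cyclic. The ten-dimensional horizon generator is $K$, and $V^2=-g(K,K)$.

### 2.1 Static geometry

The solutions of [1,2] depend on $M$ and on three parameters $b_i\ge0$, called $q_i^2$ in [4]. Define
$$s_i=r^2+b_i,\qquad P=s_1s_2s_3,\qquad D=P+r^4-Mr^2.$$
The horizon $r_H>0$ is the largest root of $D$. We use $z=r^2-r_H^2$, so that $s_i=z+h_i$ with $h_i>0$. We also set
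$$W=\sum_i\frac{u_i}{s_i},\qquad Z^2=PW,\qquad Z_H=Z|_{z=0},\qquad C=Z^2-Z_H^2.$$
In co-rotating angles $K=\partial_t$, and the background used in [4] reads
$$ds^2=Z\Big(-\frac DP dt^2+\frac{dz^2}{4D}+d\Omega_3^2\Big)+\frac1Z\sum_i s_i\Big(\frac{du_i^2}{4u_i}+u_i\chi_i^2\Big), \tag{2.1}$$
$$F_5=(1+*)\,dC_4,\qquad C_4=\Big(C\,dt+\sum_i\mu_ih_iu_i\,d\phi_i\Big)\wedge\theta\wedge\omega. \tag{2.2}$$
Here $\chi_i=d\phi_i+a_idt$, $a_i=\mu_iz/s_i$, and $\mu_i^2h_i^2=b_i^2+Mb_i$.

The cubic $D-\mu_i^2z^2$ vanishes at $z=0$ and at $z=-h_i$. Its quadratic coefficient fixes the third root:
$$D-\mu_i^2z^2=z\,s_i\,(z+\gamma_i),\qquad \gamma_i=h_j+h_k+1-\mu_i^2=\frac{D'(0)}{h_i}\ge0. \tag{2.3}$$
Hence $K$ is timelike outside the horizon:
$$ZV^2=z\sum_iu_i(z+\gamma_i)=C+\epsilon z,\qquad \epsilon=\sum_iu_i(1-\mu_i^2). \tag{2.4}$$

### 2.2 Rotating geometry

For equal charges and equal spins we use the solution of [15], with parameters $p,q,j$. With $\sigma=dt-j\theta$,
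$$ds_5^2=\frac{dx^2}{4\Delta}+x\,ds^2_{\mathbb{CP}^1}+\gamma,\qquad \Delta=-\det\gamma,$$
$$\gamma=-(1+x)dt^2+x\theta^2+\Big(\frac{2p}x-\frac{q^2}{x^2}\Big)\sigma^2-\frac{2q}x\,\sigma\,dt. \tag{2.5}$$
Put $A=-q\sigma/x$, $e=\eta+A$ and $\mathrm{vol}_5=\frac x2\,dt\wedge dx\wedge\theta\wedge\omega$. The uplift [2] is
$$ds^2=ds_5^2+e^2+ds^2_{\mathbb{CP}^2},\qquad F_5=2e\wedge\omega'^2-dA\wedge e\wedge\omega'-4\,\mathrm{vol}_5+\omega'\wedge *_5dA, \tag{2.6}$$
where
$$*_5dA=\frac{2q}x\Big[x\theta-j(1+x)dt-\frac{qj}x\sigma\Big]\wedge\omega+\frac{qj}{x^2}\,dt\wedge dx\wedge\theta. \tag{2.7}$$
Relative signs will matter. As a check, (2.7) gives $d{*_5}dA=dA\wedge dA$, which is the condition $dF_5=0$.

The metric along $(t,\theta,\eta)$ is
$$G=\gamma+e^2=x(\theta^2-dt^2)+(\eta^2-dt^2)+\frac2x\,\sigma\,(p\sigma-q\,dt-q\eta).$$
Here $K=\partial_t+\Omega\partial_\theta+\mu\partial_\eta$. At the horizon $x=h$ we have $G(K,\cdot)=0$, that is,
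$$q(1-j\Omega)=\mu h,\qquad h(\Omega-j)=j(1+\mu),\qquad 2p(1-j\Omega)=h(h+1+\mu)+q(1+\mu). \tag{2.8}$$
For $\mu>-1$ and $|\Omega|\le1$ these equations determine $p,q,j$ smoothly from $h,\Omega,\mu$.

Write $z=x-h$, $\varrho=x+h$, $\epsilon_\Omega=1-\Omega^2$ and $\epsilon_\mu=1-\mu^2$. Then (2.8) gives
$$q(\Omega-j)=\mu\Omega\zeta h,\qquad \zeta=\frac{1+\mu}{1+\mu+\epsilon_\Omega h}\in(0,1]. \tag{2.9}$$
Subtracting the horizon value from $xG$ gives
$$xG=z\varrho\,(\theta^2-dt^2)+z\,(\eta^2-dt^2)+H,\qquad V^2=\frac zx(\epsilon_\Omega\varrho+\epsilon_\mu). \tag{2.10}$$
The form $H=hG|_{x=h}$ annihilates $K$, and it is nonnegative for a regular horizon.

At $\Omega=1$ and $|\mu|<1$, (2.8) gives $x^2\gamma_{\theta\theta}=x^3+h^3x-\mu^2h^4/(1+\mu)^2$. The solution is therefore a regular nonextremal black hole when
$$(1+\mu)^2+h(1+2\mu)>0. \tag{2.11}$$
It remains so when $\Omega$ is lowered slightly at fixed $h$ and $\mu$.

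## 3 Free energy of probe color D3-branes

At a fixed time, a probe is a closed oriented three-manifold $\Sigma$ with a velocity field and Born–Infeld fields $\mathbf D,\mathbf B$. Antibranes are included by reversing the orientation. The free energy is the Noether charge of $K$,
$$F=T_3\int_\Sigma(-K\cdot\mathcal P)\,d\mathrm{vol}-T_3\int_\Sigma\Phi,\qquad d\Phi=-\iota_KF_5,\qquad T_3=\frac N{2\pi^2}. \tag{3.1}$$
The Born–Infeld stress tensor gives
$$\mathcal P=\rho\,U+\mathbf S,\qquad \mathbf S=\mathbf D\times\mathbf B,\qquad\rho^2=1+\mathbf D^2+\mathbf B^2+\mathbf S^2,$$
where $U$ is the future unit normal to $\Sigma$ within the worldvolume.

A spatial slice has the topology $[0,\infty)\times S^3\times S^5$. So $\Phi$ exists, and is unique up to exact forms and a multiple of $\theta\wedge\omega$. As in [4,5], we fix this multiple by assigning $F=0$ to a brane on the horizon. By the first law, creating the probe at fixed total charges then changes the horizon entropy by $-F/T$. We extend $\Phi$ off the slice by $\iota_K\Phi=0$.

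**Eliminating velocities and fluxes.** Suppose $K$ is timelike. For a simple multivector $\Pi$, let $\|K\wedge\Pi\|^2$ be minus the Gram determinant of $K$ and the factors of $\Pi$. Equivalently, $\|K\wedge\Pi\|$ is $V$ times the norm of $\Pi$ in the positive metric on the quotient by $K$.

Let $\Pi$ be the unit tangent trivector of $\Sigma$, and split $K=K_\parallel+K_\perp$. Then $K_\perp$ is timelike, with length
$$\|K\wedge\Pi\|=\sqrt{V^2+K_\parallel^2}\ \ge\ |K_\parallel|.$$
The reverse Cauchy–Schwarz inequality gives $-K\cdot U\ge\|K\wedge\Pi\|$. Since $\mathbf D^2+\mathbf B^2\ge2|\mathbf S|$, we also have $\rho\ge1+|\mathbf S|$. Therefore
$$-K\cdot\mathcal P\ge(1+|\mathbf S|)\,\|K\wedge\Pi\|-|\mathbf S|\,|K_\parallel|\ge\|K\wedge\Pi\|,$$
and so
$$F\ \ge\ T_3\int_\Sigma\big(\|K\wedge\Pi\|-\Phi(\Pi)\big)\,d\mathrm{vol}. \tag{3.2}$$
Equality holds for a brane without flux that initially moves along $K$. We call such a brane *co-rotating*. We call a form *calibrating* if it obeys $|\Phi(\Pi)|\le\|K\wedge\Pi\|$ for all simple $\Pi$.

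**A splitting lemma.** We need a special case of an argument of Harvey and Lawson [9]. *Let $E_1\oplus E_2$ be an orthogonal sum, where $E_1$ is a plane with unit area form $\varpi$. Let $\alpha$ be a one-form and $\Psi$ a three-form on $E_2$, both bounded by one on unit simple multivectors. Then $\varpi\wedge\alpha+\Psi$ obeys the same bound.*

To prove it, choose an orthonormal basis $f_1,f_2,f_3$ of a three-plane that diagonalizes the squared length of the projection to $E_1$. This quadratic form has rank at most two, so we may take $f_3\in E_2$. For $a=1,2$ write $f_a=\cos\vartheta_a\,e_a+\sin\vartheta_a\,e_a'$, with unit vectors $e_a\in E_1$ and $e_a'\in E_2$. The value of the form is then at most
$$|\cos\vartheta_1\cos\vartheta_2|+|\sin\vartheta_1\sin\vartheta_2|\le1.$$

## 4 Bounds on brane nucleation

### 4.1 Three arbitrary charges

**The magnetic potential.** Using (2.3) and $\sum du_i=0$, we have $dC_4=\mathcal F\wedge\theta\wedge\omega$ with
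$$\mathcal F=\Big(\partial_zZ^2\,dz+D\sum_i\frac{du_i}{s_i}\Big)\wedge dt+\sum_i\mu_ih_i\,du_i\wedge\chi_i.$$
Write the seven-dimensional metric transverse to $S^3$ as $\hat g/Z$. Then $*dC_4=\pm Z^{-3}\hat *\mathcal F$. The overall sign will play no role.

Define weights $w_i=u_i/(s_iW)$, which sum to one. In the coordinates $(t,z,u_1,u_2,\phi_i)$,
$$\sqrt{-\hat g}=\frac{Z^3}8,\qquad \hat g^{-1}(du_i,du_l)=4W(\delta_{il}w_i-w_iw_l).$$
Raising indices in the coframe $(dt,dz,du,\chi)$ gives
$$\mathcal F^{zt}=-\frac4W\sum_i\frac{1-w_i}{s_i},\qquad \mathcal F^{u_it}=4\,\partial_zw_i,\qquad \mathcal F^{u_l\chi_i}=4a_i'\,(\delta_{il}-w_l). \tag{4.1}$$

Now let $\lambda_i=w_j\,du_k-w_k\,du_j$. These three forms differ by exact forms, and their common derivative is
$$d\lambda=\frac1W\sum_i\frac{1-w_i}{s_i}\,du_1\wedge du_2+dz\wedge\partial_z\lambda_3.$$
Contracting (4.1) with the volume form yields
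$$*dC_4=\pm\frac12\Big[d\lambda\wedge\chi_1\wedge\chi_2\wedge\chi_3-\sum_ida_i\wedge dt\wedge\lambda_i\wedge\chi_j\wedge\chi_k\Big].$$
The part of the bracket containing $dt$ is $dt\wedge\sum_i d(a_i\lambda_i)\wedge d\phi_j\wedge d\phi_k$. Hence
$$\Phi=C\,\theta\wedge\omega\mp\Psi,\qquad\Psi=\frac12\sum_ia_i\,\lambda_i\wedge d\phi_j\wedge d\phi_k. \tag{4.2}$$
Both terms vanish at the horizon, as required.

**The form $\Psi$ is always calibrating.** At fixed $t$ and $z$, the metric $\hat g$ on $S^5$ is that of the ellipsoid $y_i=\sqrt{s_iu_i}\,e^{i\phi_i}$ in flat $\mathbb C^3$. Its unit normal $\nu$ has components $y_i/(s_i\sqrt W)$.

Let $\varpi_i=\frac12s_i\,du_i\wedge d\phi_i$ be the area form of the $i$th complex plane, and set $\Theta=\sum\mu_i\varpi_i$. We have $\iota_\nu\varpi_i=u_i\,d\phi_i/\sqrt W$. With $v=\sum a_i\partial_{\phi_i}$ the part of $K$ along the ellipsoid, this gives
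$$\Psi=-\frac z{P\sqrt W}\,\iota_\nu{*_6}\Theta,\qquad \hat g(v,\cdot)=z\sqrt W\,\iota_\nu\Theta. \tag{4.3}$$
In particular $\Psi$ is smooth.

Let $\Pi$ be tangent to the ellipsoid and of unit Euclidean norm. Let $(\nu,e_1,e_2)$ be an orthonormal basis of its complement $\Pi^\perp\subset\mathbb C^3$. Then
$$\Psi(\Pi)^2=\frac{z^2\,\Theta(e_1,e_2)^2}{P^2W},\qquad \|K\wedge\Pi\|^2=\frac{DW-(v\cdot e_1)^2-(v\cdot e_2)^2}{Z^4}.$$
By (4.3) and $Z^4=P^2W^2$, the three squares combine:
$$\|K\wedge\Pi\|^2-\Psi(\Pi)^2=\frac{D-z^2\,\big|\Theta|_{\Pi^\perp}\big|^2}{P^2W}. \tag{4.4}$$
A two-form in three dimensions is simple. Its norm is thus its value on some orthonormal pair, which for $\Theta$ is at most $\max_i|\mu_i|$. So (4.4) is nonnegative by (2.3), whatever the chemical potentials.

**Proof of (I).** On the unit trivector of the round $S^3$ we have $\|K\wedge\Pi\|=VZ^{3/2}$. By (2.4), a round co-rotating brane has free energy $N\mathcal V$, where
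$$\mathcal V=Z\sqrt{C+\epsilon z}-C. \tag{4.5}$$
Suppose $m=\min_\Sigma\mathcal V\ge0$. Along $\Sigma$ we have $|C\pm m|\le VZ^{3/2}$, so $(C\pm m)\,\theta\wedge\omega$ is calibrating there. The $S^3$, $S^5$ and radial directions are orthogonal in the quotient metric. By the splitting lemma, $\Phi\pm m\,\theta\wedge\omega$ is then calibrating too. Inserting this in (3.2), with $\int_\Sigma\theta\wedge\omega=2\pi^2n_c$, proves (1.1).

From (4.5),
$$\mathcal V\ge0\quad\Longleftrightarrow\quad Z_H^2\,(C+\epsilon z)+\epsilon zC\ge0. \tag{4.6}$$
If all $|\mu_i|\le1$, then $\epsilon\ge0$ and (4.6) holds everywhere. The black hole is stable against nucleation.

Conversely, let $|\mu_i|>1$ and place a round co-rotating brane at $u_i=1$. There $\mathcal V=\frac12(1-\mu_i^2)z+O(1)$, which is negative at large $z$. This completes the proof of (I).

Following [4], we may then hold the charge of this brane fixed. In units of $N$, its potential is
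$$V_{\rm eff}=-C-a_i\jmath+\frac{\sqrt{D(P+\jmath^2)}}{s_i},$$
where $N(\jmath+\mu_ih_i)$ is the charge. This vanishes at the horizon, grows as $z/2$, and equals $\mathcal V<0$ at the initial radius. It therefore has a negative minimum at finite radius, which is the color superconducting state.

The bound is also informative above threshold. At $T>0$ all $\gamma_i>0$, so near the horizon the first term in (4.6) is positive and of order $z$, while the second is $O(z^2)$. There is thus a collar around the horizon that contains no brane of negative free energy, of any shape.

### 4.2 Equal charges with rotation

Let $\tilde\theta=\theta-\Omega\,dt$ and $\tilde\eta=\eta-\mu\,dt$, both of which annihilate $K$. Contracting (2.6) with $K$ and using (2.7)–(2.9) gives
$$\iota_KF_5=-2x\,dx\wedge\tilde\theta\wedge\omega+\frac{2\mu z}x(\omega'+\Omega\zeta h\,\omega)\wedge\omega'+\frac{\mu h}{x^2}\,dx\wedge(\tilde\eta+\Omega\zeta h\,\tilde\theta)\wedge\omega'.$$
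A potential that vanishes at the horizon is
$$\Phi_0=z\varrho\,\tilde\theta\wedge\omega-\frac{\mu z}x(\tilde\eta+\Omega\zeta h\,\tilde\theta)\wedge\omega'. \tag{4.7}$$
We add the exact form $\frac12\mu\Omega\,d(z\,\tilde\theta\wedge\tilde\eta)$. With $\varrho'=\mu(x+\zeta h)$, the result is
$$\Phi=\frac zx(\varrho\,\tilde\theta+\mu\Omega\,\tilde\eta)\wedge x\omega-\frac zx(\Omega\varrho'\,\tilde\theta+\mu\,\tilde\eta)\wedge\omega'+\frac{\mu\Omega}2\,dx\wedge\tilde\theta\wedge\tilde\eta. \tag{4.8}$$

In the range of (II), $K$ is timelike unless $\mu=|\Omega|=1$. That endpoint follows by continuity of the pointwise inequality, so we exclude it. In the quotient metric, $x\omega$ is the unit area form of one plane and $\omega'$ is the sum of the unit area forms of two more. These planes are orthogonal to each other and to the $(x,\theta,\eta)$ directions. Applying the splitting lemma three times, it suffices to bound each term of (4.8) separately.

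**Third term.** We have $\|K\wedge\partial_x\wedge\partial_\theta\wedge\partial_\eta\|=\frac12$, so the condition is $|\mu\Omega|\le1$. This holds.

For the other two terms take $v=v_1\partial_\theta+v_2\partial_\eta$. Dropping $H\ge0$ in (2.10) gives
$$\|K\wedge v\|^2\ge\frac{z^2}{x^2}\,\mathcal Q,\qquad \mathcal Q=(\Omega\varrho v_1+\mu v_2)^2+(\epsilon_\Omega\varrho+\epsilon_\mu)(\varrho v_1^2+v_2^2). \tag{4.9}$$

**First term.** The required inequality follows from the identity
$$\mathcal Q-(\varrho v_1+\mu\Omega v_2)^2=\epsilon_\mu\varrho\,v_1^2+(\epsilon_\Omega\mu^2+\epsilon_\Omega\varrho+\epsilon_\mu)\,v_2^2\ge0.$$

**Second term.** Here
$$\mathcal Q-(\Omega\varrho'v_1+\mu v_2)^2\ge(\varrho^2-\varrho'^2)\,\Omega^2v_1^2+2\mu(\varrho-\varrho')\,\Omega v_1v_2+(\epsilon_\Omega\varrho+\epsilon_\mu)\,v_2^2.$$
Since $|\varrho'|\le\varrho$, this is nonnegative provided that
$$\mu^2(\varrho-\varrho')\le(\varrho+\varrho')(\epsilon_\Omega\varrho+\epsilon_\mu). \tag{4.10}$$

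For $0\le\mu\le1$ we have $\varrho'\ge0$, and (2.9) gives $1-\zeta\le\epsilon_\Omega h$. Hence
$$\varrho-\varrho'=(1-\mu)\varrho+\mu(1-\zeta)h\le\varrho\,(\epsilon_\mu+\epsilon_\Omega\varrho),$$
which implies (4.10).

For $\mu\le0$ we have $\varrho'\ge\mu\varrho$. The left side of (4.10) is then at most $\mu^2(1-\mu)\varrho$, and the right side is at least $(1+\mu)^2(1-\mu)\varrho$. So (4.10) holds for $\mu\ge-\frac12$.

Thus (4.8) is calibrating, and (3.2) proves (II).

## 5 Nucleation instability of winding branes

We now take a black hole with equal spins and two equal charges, as described in App. A. We work at fixed $t$ and $x$ on $S^3\times S'^3$, where $S'^3=\{u_3=0\}\subset S^5$. Both factors are regarded as unit spheres in $\mathbb C^2$, with points $\xi$ and $\xi'$.

The background is invariant under $U(2)\times U(2)$. The two Hopf bases therefore carry constant multiples $R_1,R_2$ of the standard metric, and they are orthogonal to each other, to the fibers and to $K$. Averaging $\Phi$ over the group and discarding an exact term, its pullback becomes
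$$\Phi=\Phi_1\,\theta\wedge\omega+\Phi_2\,\theta\wedge\omega'+\Phi_3\,\eta\wedge\omega', \tag{5.1}$$
with constant coefficients. We work where $K$ is timelike and abbreviate
$$\mathcal E(v_1,v_2)=\|K\wedge(v_1\partial_\theta+v_2\partial_\eta)\|.$$

### 5.1 Construction

Let $f$ be a homogeneous polynomial of degree $n$ on $\mathbb C^2$. On $S^3$ we have $d\arg f=n\theta+\vartheta_f$, where $\vartheta_f$ is horizontal. We need $f$ to have distinct roots and to satisfy
$$\langle|\vartheta_f|\rangle\le2\sqrt n, \tag{5.2}$$
where the brackets denote the average over $S^3$.

Such a polynomial exists. Take the unitarily invariant Gaussian ensemble [16],
$$f=\sum_r c_r\binom nr^{1/2}\xi_1^{\,n-r}\xi_2^{\,r},$$
with independent standard complex Gaussians $c_r$. At $\xi=(1,0)$ we have $|\vartheta_f|=\sqrt n\,|c_1/c_0|$, whose expectation is $\pi\sqrt n/2$. By invariance this is also the expectation of $\langle|\vartheta_f|\rangle$. The roots are almost surely distinct, so some $f$ has both properties.

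The zeros of $f$ form $n$ Hopf circles $\Gamma_r$. Choose points $\xi_r\in\Gamma_r$ and nonzero integers $k,l$, and define
$$\mathsf A_r=\{(\xi,\,e^{i\chi}\xi_r):\ e^{-ik\chi}f(\xi)\in[0,\infty)\},\qquad \mathsf B_r=\{(e^{i\psi}\xi_r,\,\xi'):\ e^{-il\psi}f(\xi')\in[0,\infty)\}.$$
Away from the zeros, $\mathsf A_r$ covers $S^3$ with $|k|$ sheets, and $\eta=d\arg f/k$ on it. Near $\Gamma_s$ it has coordinates $|f|\ge0$, $\chi$ and the angle along $\Gamma_s$. So it is a manifold bounded by the $n$ tori $\Gamma_s\times\Gamma_r$. The same statements hold for $\mathsf B_r$ with the two spheres exchanged.

Orient these covers with the signs of $k$ and $l$. Then
$$\int_{\mathsf A_r}\theta\wedge\omega=2\pi^2k,\qquad \int_{\mathsf A_r}\eta\wedge\omega=\int_{\mathsf B_r}\theta\wedge\omega'=2\pi^2n,\qquad\int_{\mathsf B_r}\eta\wedge\omega'=2\pi^2l. \tag{5.3}$$
Also $\omega'$ vanishes on $\mathsf A_r$, and $\omega$ vanishes on $\mathsf B_r$.

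Each boundary torus has $\int\theta\wedge\eta=\pm4\pi^2$. Apply Stokes' theorem to $d(\theta\wedge\eta)=2\eta\wedge\omega-2\theta\wedge\omega'$. By (5.3), all the signs are positive on $\partial\mathsf A_r$ and all are negative on $\partial\mathsf B_r$. The $2n$ pieces therefore glue along the $n^2$ tori into a closed oriented manifold $\Sigma$, with $n_c=nk$. Its corners can be rounded with an arbitrarily small change in $F$.

We take $\Sigma$ to be co-rotating, so that (3.2) is an equality. On $\mathsf A_r$, a suitable orthonormal frame of the unit $S^3$ lifts to
$$\partial_\theta+\frac nk\,\partial_\eta,\qquad e_1+\frac{|\vartheta_f|}k\,\partial_\eta,\qquad e_2,$$
with $e_1,e_2$ horizontal. For the trivector $\Pi$ of this frame, the triangle inequality gives
$$\|K\wedge\Pi\|\le R_1\,\mathcal E(1,n/k)+{\rm const}\times|\vartheta_f|/|k|.$$
The constant is independent of $n,k,l$. We integrate over the $|k|$ sheets, treat $\mathsf B_r$ in the same way, and use (5.1)–(5.3). The result is
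$$\frac FN\le n\Big[R_1\,\mathcal E(k,n)+R_2\,\mathcal E(n,l)-k\Phi_1-n\Phi_2-l\Phi_3\Big]+O(n^{3/2}). \tag{5.4}$$
If $k$ and $l$ grow in proportion to $n$, the first term is of order $n^2$ and dominates.

### 5.2 Onset of the instability

Set $\Omega=1$. By App. A, the five-dimensional metric at fixed large $x$ is
$$x\,(d\Omega_3^2-dt^2)-dt^2+O(1/x),$$
and the scalars and gauge potentials differ from their vacuum values by $O(1/x)$. As $x\to\infty$ we thus have $R_1/x\to1$, $R_2\to1$ and $V^2\to1-\mu^2>0$. For $v=v_1\partial_\theta/x+v_2\partial_\eta$ we have $g(K,v)\to v_1+\mu v_2$ and $g(v,v)\to v_2^2$. Hence
$$\mathcal E(v_1/x,v_2)^2\to v_1^2+2\mu v_1v_2+v_2^2. \tag{5.5}$$
The coefficients in (5.1) behave as
$$\Phi_1/x^2\to1,\qquad\Phi_2=O(1),\qquad\Phi_3\to-\mu_3. \tag{5.6}$$

For equal charges, (5.6) can be read from (4.7). In general we use the uplift of [2] in an orthonormal frame. The components of $F_5$ with two or three legs along $S^5$ are proportional to the field strengths, and are $O(x^{-3/2})$. The others differ from their vacuum values by $O(1/x)$. The components of $K$ are $O(\sqrt x)$. Each coefficient is then fixed as follows.

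- $2\pi^2\Phi_1$ is the flux of $-\iota_KF_5$ through $[\text{horizon},x]\times S^3$. It has its vacuum value $2\pi^2x^2$ to leading order.
- $2\Phi_2$ is the $\omega\wedge\omega'$ component of $-\iota_KF_5$. It is $O(x^{-3/2}\cdot\sqrt x\cdot x)=O(1)$.
- $2\pi^2\Phi_3$ is the flux through the hemisphere $\phi_3=0$ bounded by $S'^3$. It tends to its vacuum value. Only $\mu_3$ contributes to this value, because $\partial_{\phi_1}$ and $\partial_{\phi_2}$ are tangent to the hemisphere. The coefficient follows from (4.7).

Now take $k=\lfloor n\kappa/x\rfloor$ and $l=\lfloor n\tau x\rfloor$, with $\kappa>0$ and $\tau\neq0$. Divide (5.4) by $n^2x$, send $n\to\infty$, and then send $x\to\infty$. The right side tends to
$$\mathfrak f(\kappa,\tau)=\sqrt{\kappa^2+2\mu\kappa+1}-\kappa+\sqrt{\tau^2+2\mu\tau+1}+\mu_3\tau. \tag{5.7}$$
The first two terms decrease to $\mu$ as $\kappa\to\infty$. The minimum of the last two is $\sqrt{(1-\mu^2)(1-\mu_3^2)}-\mu\mu_3$.

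The $SO(6)$ rotation $(\phi_1,\phi_2)\to(-\phi_1,-\phi_2)$ reverses $\mu$ and preserves $\mu_3$, so we may assume $\mu<0$. Then
$$\inf\mathfrak f=\sqrt{(1-\mu^2)(1-\mu_3^2)}-|\mu|\,(1-\mu_3). \tag{5.8}$$
This is negative precisely when $2\mu^2>1+\mu_3$.

In that case we first fix $\kappa,\tau$ with $\mathfrak f<0$, then a large $x$, and then a large $n$. This produces one smooth brane with $F<0$ and $n_c>0$. None of these choices depends on $N$ or on the 't Hooft coupling, so the probe description applies.

The free energy of this fixed brane is continuous in the parameters of the black hole, and it stays negative for nearby solutions. Regular solutions with the same $\mu,\mu_3$ and with $\Omega$ slightly below one are provided by (2.11) when $|\mu_3|=|\mu|$, and by App. A otherwise. This proves (III).

As a check, in empty $AdS_5\times S^5$ at $\Omega=1$ the BPS bounds imply $F\ge0$ for $2|\mu|\le1+\mu_3$. This region is disjoint from (1.2).

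The unstable black holes need not be small. At $\Omega=1$ they exist for every value of the horizon parameter $h$ with
$$0<h<\frac{(1-\mu^2)(1+\mu_3)}{2\mu^2-1-\mu_3}. \tag{5.9}$$
By (A.7), their entropy becomes arbitrarily large near the edge $2\mu^2=1+\mu_3$, where all three chemical potentials can be positive.

They can also approach the supersymmetric point. Fix $h$, and let $\mu\to1$ with $1-\mu_3=\beta(1-\mu)$ and $4<\beta<4+4/h$. Then (1.2) and (5.9) hold near the limit. The temperature tends to zero at finite entropy, and all the potentials tend to one, their values for the supersymmetric black holes of [17].

### 5.3 A stationary color superconducting state

The branes above are initial data. In part of the unstable region there is also a simple stationary solution. Take equal charges with $\Omega=-\mu=m\in(0,1)$, and the diagonal sphere $\xi'=\xi$, which has $n_c=1$. By (4.7),
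$$\frac{F(x)}N=(x+1)\,\mathcal E(1,1)-z\varrho+\frac{\mu z}x(1+\Omega\zeta h). \tag{5.10}$$
This vanishes at the horizon and grows as $2(1-m^2)x$ at infinity.

For small $h$, (2.8) gives $p>0$ and $\gamma_{\theta\theta}(h)=h+O(h^2)$, so the black hole is regular. As $h\to0$ we have $H\to0$, and
$$F(1)/N\to4\sqrt{1-m^2}-(1+m).$$
This is negative for $m>15/17$. For such $m$ and small enough $h$, (5.10) has a negative minimum at finite radius.

Consider worldvolumes that are orbits of $K$ and the diagonal $U(2)$, and are fixed by rotations of $\phi_3$. They are labeled by $x$ and by a relative phase on which the action does not depend. By symmetric criticality [18], the minimum solves the full brane equations. It describes a state with $SU(N)\to SU(N-1)\times U(1)$, although $|\mu|<1$ and $|\Omega|<1$.

## 6 Discussion and outlook

Without rotation, the threshold found with round branes in [3–5] is exact for all D3-branes and for three independent chemical potentials. The same holds with rotation for equal positive chemical potentials. The proof of (II) used only $d\eta=2\omega'$ and the transverse Kähler structure. It therefore applies with any Sasaki–Einstein manifold in place of $S^5$, including the one studied in [8], provided $\Phi$ has no periods on the horizon.

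With rotation and unequal chemical potentials, round branes miss an instability. By the first law, each black hole in (III) has less entropy than a black hole accompanied by a winding brane with the same total charges. The phase diagrams built from the conditions $\mu_i\le1$ and $\Omega\le1$ therefore omit a decay channel.

The entropy gain we have established is of order $N$. We expect emission to continue until a finite fraction of the colors has left the black hole, but showing this requires backreaction. We have not computed nucleation rates or the fluctuation spectrum of the state in Sec. 5.3. Our bounds concern classical abelian D3-branes, and do not address supergravity modes or other branes. The exact boundary of the stable region for general spins and charges remains open. It would be particularly useful to know whether the winding branes have supersymmetric limits, since these could affect the counting proposed in [7].

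## A Rotating black holes with two equal charges

We use the solution of [19] in the form given in eqs. (3.3)–(3.6) of [20], with $g=1$, $M=2m$ and $\sigma_3=2\theta$. Write $\mathrm{sh}_i=\sinh\delta_i$ and $\mathrm{ch}_i=\cosh\delta_i$. Set $s_i=r^2+M\,\mathrm{sh}_i^2$, $P=s_1s_2s_3$ and $x=P^{1/3}$. Then
$$ds_5^2=x\Big[\frac{r^2dr^2}Y+ds^2_{\mathbb{CP}^1}-\frac Y{f_1}dt^2+\frac{f_1}P\Big(\theta-\frac{f_2}{f_1}dt\Big)^2\Big]. \tag{A.1}$$
The scalars are $X_i=x/s_i$. The uplift contains $\chi_i=d\phi_i-(q_i\,dt-m_i\theta)/s_i$, where
$$q_i=M\,\mathrm{sh}_i\mathrm{ch}_i,\qquad m_i=Ma\,(\mathrm{sh}_i\mathrm{ch}_j\mathrm{ch}_k-\mathrm{ch}_i\mathrm{sh}_j\mathrm{sh}_k).$$
For equal $\delta_i$ this is (2.5), with $q=q_i$, $j=ae^{-\delta}$ and $2p=Me^{2\delta}$. This fixes our sign conventions.

The metric functions are $f_1=P+\ell$ and $Y=f_1+f_0+Ma^2$, where $f_0=r^4-Mr^2$. The functions $\ell$ and $f_2$ are linear in $r^2$, and $\ell$ has slope $Ma^2$. Substitution in the formulas of [20] gives
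$$f_0=q_i^2,\qquad f_2=-q_im_i,\qquad\ell=-m_i^2\qquad\text{at }s_i=0. \tag{A.2}$$
Comparing roots and leading coefficients, $f_2^2+\ell f_0=Ma^2P$. Equivalently,
$$PY=f_2^2+f_1(P+f_0). \tag{A.3}$$
Thus $g_{tt}=-x(1+f_0/P)$, $g_{t\theta}=-xf_2/P$ and $g_{\theta\theta}=x(1+\ell/P)$. This gives the falloff used in Sec. 5.2. For $\delta_1=\delta_2$ the definitions also imply
$$q_1m_3-q_3m_1+(s_1-s_3)\,m_1=0. \tag{A.4}$$

**Prescribing the potentials.** Fix $h>0$ and $\mu,\mu_3\in(-1,1)$, with $\mu\ne0$ and $|\mu|\ne|\mu_3|$. Let $\Omega\le1$ be close to one. Put $h_1=h_2=h$ and $m_1=m_2$, and define $h_3,m_1,m_3$ by
$$\begin{gathered}h_3(1-\mu_3^2+\epsilon_\Omega h)=h(1-\mu^2+\epsilon_\Omega h),\\ \mu m_1-\mu_3m_3=\Omega h(h-h_3),\qquad[h-(1+\mu_3)h_3]\,m_1+\mu h\,m_3=0.\end{gathered} \tag{A.5}$$
At $\Omega=1$ the linear system has determinant $h(\mu^2-\mu_3^2)/(1-\mu_3)\neq0$. The solution is therefore smooth near $\Omega=1$.

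Set $q_i=\mu_ih_i+\Omega m_i$ and $s_i=z+h_i$. The last equation of (A.5) is then (A.4). Define a monic quadratic $f_0(z)$ and linear functions $f_2(z),\ell(z)$ by imposing (A.2) at the two points $z=-h,-h_3$. Evaluating at these points and using the first two equations of (A.5), we find
$$(f_2-\Omega f_1)\big|_{z=0}=0,\qquad f_0+2\Omega f_2-\Omega^2\ell=z^2+cz-\epsilon_\Omega P(0),$$
with $c=h(1-\mu^2-\epsilon_\Omega h_3)>0$. So (A.3) becomes
$$PY=(f_2-\Omega f_1)^2+f_1\big[z^2+cz+\epsilon_\Omega\,(P-P(0))\big]. \tag{A.6}$$

At $\Omega=1$ the solution of (A.5) is
$$h_3=h\,\frac{1-\mu^2}{1-\mu_3^2},\qquad m_1=\frac{\mu h^2}{1+\mu_3},\qquad m_3=\frac{(\mu_3-\mu^2)h^2}{1-\mu_3^2}.$$
The slope of $\ell$ is then $(m_1^2-m_3^2)/(h-h_3)=P(0)$, and
$$f_1(0)=(1+h)P(0)-m_1^2=\frac{h^3\big[(1-\mu^2)(1+\mu_3)-h(2\mu^2-1-\mu_3)\big]}{(1+\mu_3)(1-\mu_3^2)}. \tag{A.7}$$
Under (1.2), this is positive exactly in the range (5.9). It stays positive for nearby $\Omega$.

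**Recovering the parameters.** We must check that these data come from real $M,a,\delta_i$. We have $f_0(0)=-P(0)-\Omega^2f_1(0)<0$, so $f_0$ has real roots $z_-<0<z_+$. Since $f_0(-h_i)=q_i^2\ge0$, it follows that $-h_i\le z_-$. We may therefore set
$$M=z_+-z_-,\qquad r^2=z-z_-,\qquad M\,\mathrm{sh}_i^2=h_i+z_-,$$
with $\delta_i$ of the same sign as $q_i$. This reproduces $s_i$, $f_0$ and $q_i$.

Near $\Omega=1$ we have $q_1\ne0$. So $a$ can be chosen to reproduce $m_1$, and (A.4) then reproduces $m_3$. By (A.2), the functions $f_2$ and $\ell$ agree as well.

Finally, $f_1$ is increasing and hence positive for $z\ge0$. By (A.6), $Y$ has a simple zero at $z=0$ and is positive beyond it. At $z=0$ we have $f_2/f_1=\Omega$, and the $\chi_i$ annihilate $K=\partial_t+\Omega\partial_\theta+\sum\mu_i\partial_{\phi_i}$. This is a regular nonextremal black hole with the prescribed potentials. Its entropy is proportional to $\sqrt{f_1(0)}$, and at $\Omega=1$ its temperature is
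$$T=\frac{(1-\mu^2)\sqrt{f_1(0)}}{2\pi hh_3}.$$
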